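\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Locating the earliest diamond of finite type]{Locating the earliest diamond of finite type in a Nottingham algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50; secondary 17B70, 17B65}
\keywords{Modular Lie algebra, thin Lie algebra, Nottingham algebra}

\begin{abstract}
Avitabile and Mattarei determined the degrees in which the first run of diamonds of infinite type in a Nottingham algebra can end. For all other degrees they bounded the nilpotency class of the algebra. We give a short proof of their theorem, with the same bounds. It uses the centralizer of one element of the second diamond, and replaces their four separate arguments with one identity and one induction.
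\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L=\bigoplus_{i\ge1}L_i$ be a graded Lie algebra over a field $\F$, with $\dim L_1=2$. It is called \emph{thin} if $[u,L_1]=L_{i+1}$ whenever $u$ is a nonzero element of $L_i$. This \emph{covering property} forces $\dim L_i\le2$, and the two-dimensional components are the \emph{diamonds} of $L$. A \emph{Nottingham algebra} is a thin Lie algebra of characteristic $p>3$ whose second diamond is $L_q$, for a power $q>5$ of $p$. The prototype is the graded Lie algebra of the Nottingham group, studied by Caranti~\cite{Car}.

From $L_q$ onwards, each diamond of a Nottingham algebra has a \emph{type} in $\F\cup\{\infty\}$, and the type of $L_q$ is $-1$. Certain one-dimensional components are also counted as diamonds, of type $0$ or $1$. When the third diamond has infinite type, one may ask how long it takes for a finite type to return. Avitabile and Mattarei gave the answer.

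\begin{theorem}[\cite{AM:earliest}]\label{thm:intro}
Let $L$ be a Nottingham algebra of infinite dimension, with second diamond $L_q$, in which $L_{2q-1}$ is a diamond of infinite type. If the earliest diamond of finite type after $L_q$ is $L_{a(q-1)+1}$, of type $\mu$, then either $a=p^s+1$, or $a=2p^s$ and $\mu=1$, for some $s\ge1$.
\end{theorem}

The first alternative is realized by algebras constructed in~\cite{AM:AZ,AM:mixed}, and the second by algebras of Young~\cite{Young}. The classification of Nottingham algebras, to which this theorem contributed, has since been completed in~\cite{ACM}. The full form of the theorem, which we recall as Theorem~\ref{thm:main}, allows finite dimension and names a component of $L$ that vanishes when $a$ has any other value. That is the form we prove here. The finite presentations also found in~\cite{AM:earliest} are a separate result, which we do not discuss.

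The only earlier proof known to us is the original one. It tabulates the action of three elements, of degrees $q-1$, $q$ and $2q-2$, near various configurations of diamonds. It then gives separate arguments for the parity of $a$ and for the cases $a\not\equiv1$, $a\equiv1$ and $a\equiv0\pmod p$. Each of the last two has its own induction, split further by congruence conditions, and its own concluding calculation. The value $\mu=0$ needs parallel formulas.

We need only the first two of those elements, called $v_1$ and $w$ below. The point is that $w$ detects diamonds of finite type. If $y$ is the standard generator that centralizes $L_2$, then $w$ commutes with all the elements $y(\ad v_1)^i$ for $0<i<a-1$, and not with the next one. As a result, at most two terms survive each time we use the binomial expansion~\eqref{eq:key}. One use shows that $a$ is even. A second shows that a long run of diamonds of infinite type follows $L_{a(q-1)+1}$, because the centralizer of $w$ is a subalgebra. A third shows that this run is too long unless $a$ is as in Theorem~\ref{thm:intro}. One further short calculation gains the last degree in one of the bounds.

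The plan of producing a long run and then contradicting it with a binomial coefficient is that of~\cite{AM:earliest}. It appears in a particularly clean form in Mattarei's proof~\cite{Mat} of the analogous theorem of~\cite{CMN} on graded Lie algebras of maximal class. Our contribution is the use of the centralizer of $w$, and the resulting uniform treatment of all cases. We assume no result proved in~\cite{AM:earliest}. The structural input is the same as there, namely the existence of standard generators and the theorem on diamond distances of~\cite{AM:distances}.

\section{Nottingham algebras and diamond types}\label{sec:types}

From now on $L$ is a Nottingham algebra with second diamond $L_q$, possibly of finite dimension. Operators act on the right, so that $u(\ad b)=[u,b]$. If $C=\ad c$, the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\ad(bC^n)=\sum_{i=0}^n(-1)^i\binom ni\,C^i(\ad b)\,C^{n-i}.
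\end{equation}
Let $P$ be a power of $p$, possibly $1$. By Lucas' theorem,
\begin{equation}\label{eq:lucas}
\binom nP\equiv\lfloor n/P\rfloor\pmod p.
\end{equation}

The algebra $L$ has \emph{standard generators} $x,y\in L_1$; see~\cite{Car,CJ} and~\cite[Section~3]{AM:AZ}. Writing $X=\ad x$ and $Y=\ad y$, this means that $y$ centralizes $L_2,\dots,L_{q-2}$, and that the element $v_1=yX^{q-2}$, which spans $L_{q-1}$, satisfies
\[
v_1X^2=v_1Y^2=0,\qquad v_1YX=-2v_1XY.
\]
The derivation $X^q$ kills both generators, so $X^q=0$.

Types were introduced in~\cite{CM}. The next definition covers the one-dimensional and two-dimensional cases together.

\begin{definition}
Let $m\ge q$. Suppose that $L_{m+1}\ne0$, and that $L_{m-1}$ is spanned by an element $v$ with $vX^2=vY^2=0$. Then $L_m$ is a \emph{diamond of type $\mu\in\F$} if $\mu\,vYX=(1-\mu)\,vXY$, and a \emph{diamond of infinite type} if $vXY+vYX=0$.
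\end{definition}

In either case $L_{m+1}$ is one-dimensional and the type is unique. If the type is not $0$ or $1$, then $vXY$ and $vYX$ are both nonzero. Hence $vX$ and $vY$ are linearly independent, and the diamond is called \emph{genuine}. The covering property gives $vX=0$ for type $0$, and $vY=0$ for type $1$. Diamonds of these two types are called \emph{fake}. A diamond $L_m$ of type $1$ can also be read as a diamond $L_{m+1}$ of type $0$. As in~\cite{AM:earliest}, only one of the two is counted, and either choice is allowed.

\section{The degree of the earliest diamond of finite type}\label{sec:main}

We quote the part of the theorem on diamond distances that we need.

\begin{theorem}[\cite{AM:distances}]\label{thm:distance}
Let $L_m$ be a diamond with $m\ge q$, and suppose that $L_m$ or $L_{m-q+1}$ is a genuine diamond.
\begin{itemize}
\item[(a)] If $L_{m+q}\ne0$, then $y$ centralizes $L_{m+1},\dots,L_{m+q-3}$.
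\item[(b)] If $L_m$ is genuine and $L_{m+q+1}\ne0$, then $L_{m+q-1}$ is a diamond of some type, possibly fake.
\end{itemize}
\end{theorem}

This is contained in Theorems~10 and~11 of~\cite{AM:distances} (in the arXiv numbering), together with the remark on finite dimension in that paper. By that remark the assertions hold as long as they involve neither of the last two nonzero components of $L$, which our hypotheses ensure. Theorem~\ref{thm:distance} says nothing about which types occur.

Here is the main theorem of~\cite{AM:earliest} in full.

\begin{theorem}\label{thm:main}
Suppose that $L_{2q-1}$ is a diamond of infinite type, and that the earliest diamond of finite type after $L_q$ is $L_{a(q-1)+1}$, of type $\mu\in\F$.
\begin{itemize}
\item[(a)] The integer $a$ is even.
\item[(b)] Let $a\not\equiv1\pmod p$. Then $L_{(a+1)(q-1)+3}=0$, except possibly when $p$ divides $a$, $\mu=1$ and $[L_{(a+1)(q-1)},y]=0$.
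\item[(c)] Let $a-1=hp^s$, with $s\ge1$ and with $h>1$ prime to $p$. Then $L_{(a+p^s)(q-1)+2}=0$.
\item[(d)] Let $a=hp^s$, with $s\ge1$ and with $h\ne2$ prime to $p$. If $\mu=1$ and $[L_{(a+1)(q-1)},y]=0$, then $L_{(a+p^s)(q-1)+3}=0$.
\end{itemize}
\end{theorem}

To treat these assertions together, set
\[
\delta=\begin{cases}1&\text{if $\mu=1$ and $[L_{(a+1)(q-1)},y]=0$,}\\0&\text{otherwise.}\end{cases}
\]
Write $a-1+\delta=hP$, where $P$ is a power of $p$, possibly $1$, and $h$ is prime to $p$. Finally, set
\[
N=\begin{cases}(a+P)(q-1)+2&\text{if $\delta=0$ and $P>1$,}\\(a+P)(q-1)+3&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:uniform}
Under the hypotheses of Theorem~\ref{thm:main} the integer $a$ is even, and if $a>2P$ then $L_N=0$.
\end{prop}

This implies Theorem~\ref{thm:main}. Indeed, $a>2$ because $L_{2q-1}$ has infinite type, so $P=1$ gives $L_{(a+1)(q-1)+3}=0$. That proves~(b), and it also proves~(c) when $\delta=1$. In~(c) with $\delta=0$ we have $P=p^s$ and $a\ge2P+1$. In~(d) we have $P=p^s$ and $a\ge4P$, because $h$ is even. In both cases $L_N=0$ is the stated conclusion.

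Theorem~\ref{thm:intro} follows too. In infinite dimension we must have $a\le2P$, and hence $h=1$ if $\delta=0$, and $h=2$ if $\delta=1$.

\section{Calculations near a diamond}\label{sec:calculations}

Set $w=v_1X$, $T=\ad v_1$ and $W=\ad w$. Modulo $p$ we have $(-1)^i\binom{q-2}i\equiv i+1$ and $(-1)^i\binom{q-1}i\equiv1$ for $0\le i<q$. Thus Equation~\eqref{eq:jacobi} yields
\begin{equation}\label{eq:TW}
T=\sum_{i=0}^{q-2}(i+1)X^iYX^{q-2-i},\qquad
W=\sum_{i=0}^{q-1}X^iYX^{q-1-i}.
\end{equation}
The table below corresponds to the first and easiest of the preliminary calculations in~\cite[Section~4]{AM:earliest}, and the relations after it are standard. We include the proofs.

\begin{lemma}\label{lemma:table}
Let $L_m$ be a diamond with $m\ge q$, and suppose that $y$ centralizes $L_{m+1},\dots,L_{m+q-3}$. Let $v$ span $L_{m-1}$, let $z$ span $L_{m+1}$, and write
\[
vXY=\alpha z,\quad vYX=\beta z,\quad v'=zX^{q-3},\quad s'=v'XY+v'YX.
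\]
Then $v'$ spans $L_{m+q-2}$, and $T$ and $W$ act as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
u&v&vX&vY&z\\\hline
uT&(2\alpha+\beta)v'&\alpha v'X&-\beta v'Y&v'XY-2s'\\
uW&(\alpha+\beta)v'X&\alpha v'X^2&\beta s'&s'X+v'X^2Y
\end{array}
\]
Moreover,
\begin{equation}\label{eq:zeros}
\beta v'X^2=v'X^3=0,\qquad v'Y^2=v'XY^2=v'YXY=0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the covering property. We have $vX^2=vY^2=0$, and $zX^iY=0$ for $0\le i\le q-4$. Hence all that remains of the sums~\eqref{eq:TW} is
\begin{align*}
vT&=vYX^{q-2}+2vXYX^{q-3},& vW&=vYX^{q-1}+vXYX^{q-2},\\
vXT&=vXYX^{q-2},& vXW&=vXYX^{q-1},\\
vYT&=-vYX^{q-2}Y,& vYW&=vYX^{q-2}(YX+XY),\\
zT&=-2v'YX-v'XY,& zW&=v'(YX^2+XYX+X^2Y).
\end{align*}
Substituting $vXYX^{q-3}=\alpha v'$ and $vYX^{q-2}=\beta v'$ gives the table.

Next, $\beta v'X^2=vYX^q=0$ and $v'X^3=zX^q=0$. Put $u=zX^{q-5}$, so that $uY=uXY=0$ and $uX^2=v'$. The relation $xY^2=0$ gives $XY^2-2YXY+Y^2X=0$. Applying this operator to $uX$ and then to $v'$, we find $v'Y^2=0$ and $v'XY^2=2v'YXY$. The relation $yX^3Y=0$ gives
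\[
0=[u,yX^3Y]=[u,yX^3]Y=3v'YXY-v'XY^2.
\]
Therefore $v'YXY=v'XY^2=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove Proposition~\ref{prop:uniform}. Since $L_{a(q-1)+1}$ has a type, we have $L_{a(q-1)+2}\ne0$. By Theorem~\ref{thm:distance}, induction and the minimality of $a$, the component $L_{k(q-1)+1}$ is a diamond of infinite type for $1<k<a$. Lemma~\ref{lemma:table} applies to these diamonds and to $L_q$. Define
\begin{equation}\label{eq:vk}
v_{k+1}=v_kXYX^{q-3}
\end{equation}
for $1\le k<a$, so that $v_k$ spans $L_{k(q-1)}$ for $k\le a$. Whenever $v_k$ is defined we write $s_k=v_kXY+v_kYX$. Thus $s_k=0$ for $1<k<a$. From now on $z$ stands for $s_a$. The relation of type $\mu$ says that
\[
v_aXY=\mu z,\qquad v_aYX=(1-\mu)z,
\]
so $z$ spans $L_{a(q-1)+2}$ whatever the value of $\mu$.

If $v_k$ precedes a diamond of infinite type, Lemma~\ref{lemma:table} with $(\alpha,\beta)=(1,-1)$ gives
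\begin{equation}\label{eq:infinite}
\begin{gathered}
v_kT=v_{k+1},\qquad v_kXT=v_{k+1}X,\qquad v_kYT=v_{k+1}Y,\\
v_kXYT=v_{k+1}XY-2s_{k+1},\\
v_kW=v_kXW=0,\qquad v_kYW=-s_{k+1}.
\end{gathered}
\end{equation}
For $k=1$ we have $(\alpha,\beta)=(1,-2)$ instead. The formulas for $v_1XT$, $v_1XYT$ and $v_1XW$ are unchanged, while $v_1YT=2v_2Y$ and $v_1YW=-2s_2$. Since $w=v_1X$ and $yT=-v_1Y$, it follows that
\begin{equation}\label{eq:orbits}
\begin{gathered}
wT^iW=0\quad(0\le i\le a-2),\qquad wT^{a-1}=v_aX,\\
yT^i=-2v_iY\quad(2\le i\le a).
\end{gathered}
\end{equation}

Now set $c_i=yT^iW$. Then $c_0=-v_1XY$, and $c_i=2s_{i+1}$ for $1\le i\le a-1$. Also, $c_0T^{a-1}=-(v_aXY-2s_a)$ by~\eqref{eq:infinite}. Hence
\begin{equation}\label{eq:c}
c_0T^{a-1}=(2-\mu)z,\qquad c_1=\dots=c_{a-2}=0,\qquad c_{a-1}=2z.
\end{equation}
Each of the three steps below rests on the following case of~\eqref{eq:jacobi}:
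\begin{equation}\label{eq:key}
[yT^j,wT^n]=\sum_{i=0}^n(-1)^i\binom ni\,c_{j+i}T^{n-i}.
\end{equation}

\subsection{The parity of $a$}

Take $j=0$ and $n=a-1$ in~\eqref{eq:key}. The left-hand side is $[y,v_aX]=-\mu z$, so
\[
-\mu z=(2-\mu)z+(-1)^{a-1}2z.
\]
Because $z\ne0$, the integer $a$ is even.

\subsection{The next $P$ diamonds have infinite type}

For the rest of the proof assume, for a contradiction, that $a>2P$ and $L_N\ne0$. Put $v_{a+1}=zX^{q-3+\delta}$, and define $v_{a+2},\dots,v_{a+P}$ by~\eqref{eq:vk}. Then $v_{a+k}$ has degree $m_k-1$, where
\[
m_k=(a+k)(q-1)+1+\delta\qquad(1\le k\le P).
\]
Note that $m_P+1\le N$.

By Theorem~\ref{thm:distance}(a), Lemma~\ref{lemma:table} applies to the diamond $L_{a(q-1)+1}$, with $(\alpha,\beta)=(\mu,1-\mu)$. If $\delta=0$, then $v'=v_{a+1}$, and
\begin{equation}\label{eq:delta0}
\begin{aligned}
v_aT&=(1+\mu)v_{a+1},& v_aXT&=\mu v_{a+1}X,\\
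v_aYT&=(\mu-1)v_{a+1}Y,\quad& zT&=v_{a+1}XY-2s_{a+1}.
\end{aligned}
\end{equation}
If $\delta=1$, then $v'Y=0$, the element $v'X=v_{a+1}$ spans its component, and
\begin{equation}\label{eq:delta1}
v_aY=0,\qquad v_aXT=v_{a+1},\qquad zT=-v_{a+1}Y.
\end{equation}

\begin{lemma}\label{lemma:run}
For $1\le k\le P$, the element $v_{a+k}$ spans $L_{m_k-1}$, and $L_{m_k}$ is a diamond of infinite type.
\end{lemma}

\begin{proof}
We argue by induction on $k$, and write $v=v_{a+k}$ and $s=s_{a+k}$. Since $L_{m_k+1}\ne0$, Theorem~\ref{thm:distance}(a) lets us use Lemma~\ref{lemma:table} and~\eqref{eq:infinite} at the diamonds $L_{m_1},\dots,L_{m_{k-1}}$. In particular, $v$ spans $L_{m_k-1}$. By~\eqref{eq:zeros} we have $vY^2=0$, and also $vX^2=0$ except possibly when $(k,\mu,\delta)=(1,1,0)$. We have to remove this exception and to prove that $s=0$.

We first record that
\begin{equation}\label{eq:tail}
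c_{a+k-1}=2(\mu-1)s,\qquad
zT^{k-1}W=\begin{cases}sX+vX^2Y&\text{if $\delta=0$,}\\s&\text{if $\delta=1$.}\end{cases}
\end{equation}
Indeed, $c_{a+k-1}=-2v_aYT^{k-1}W$ by~\eqref{eq:orbits}, so for $k=1$ both formulas come from the last row of the table at $L_{a(q-1)+1}$. For $k>1$, Equations~\eqref{eq:infinite}, \eqref{eq:delta0} and~\eqref{eq:delta1} show that $v_aYT^{k-1}=(\mu-1)v_{a+k-1}Y$. They also show that $zT^{k-1}$ equals $v_{a+k-1}XY$ if $\delta=0$, and $-v_{a+k-1}Y$ if $\delta=1$. The last row of the table at $L_{m_{k-1}}$ then gives~\eqref{eq:tail}.

Now take $j=a-1-P$ and $n=P+k-1$ in~\eqref{eq:key}. The inequality $a>2P$ gives $1\le j\le a-2$ and $n\le a-2$. By~\eqref{eq:c} and~\eqref{eq:orbits}, both $yT^j$ and $wT^n$ commute with $w$. The earlier steps of the induction and~\eqref{eq:tail} give $c_i=0$ for $a\le i\le a+k-2$. Hence only the term with $i=P$ survives in~\eqref{eq:key}, and by~\eqref{eq:lucas}
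\[
[yT^j,wT^n]=-\binom{P+k-1}P c_{a-1}T^{k-1}=-2zT^{k-1}.
\]
The centralizer of $w$ is a subalgebra, so $zT^{k-1}W=0$. If $\delta=1$ this says that $s=0$, and we are done.

Suppose that $\delta=0$ and $L_{m_k+2}\ne0$. The component $L_{m_k+1}$ is spanned by $vXY$ and $vYX$. This is clear if $vX^2=0$. In the exceptional case it follows from the covering property applied to $vY$, which is nonzero by the definition of $\delta$. (This treatment of the exceptional case follows~\cite[Corollary~9]{AM:distances}.) By~\eqref{eq:zeros}, then, $y$ centralizes $L_{m_k+1}$, and the covering property makes $X$ injective on that component. So $vX^3=0$ gives $vX^2=0$, and then $sX=zT^{k-1}W=0$ gives $s=0$.

Finally, suppose that $\delta=0$ and $L_{m_k+2}=0$. By the choice of $N$ this forces $k=P>1$. Equations~\eqref{eq:jacobi}, \eqref{eq:infinite} and~\eqref{eq:delta0} give
\begin{align*}
[v_{a-1},yT^P]&=v_{a-1}YT^P-v_{a-1}T^PY\\
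&=\bigl((\mu-1)-(1+\mu)\bigr)v_{a+P-1}Y=-2v_{a+P-1}Y.
\end{align*}
Again both factors commute with $w$, because $v_{a-1}W=0$ and $c_P=0$. Therefore $s=-v_{a+P-1}YW=0$.
\end{proof}

\subsection{The contradiction}

By Lemma~\ref{lemma:run} we may continue~\eqref{eq:delta0} and~\eqref{eq:delta1} by means of~\eqref{eq:infinite}, obtaining
\begin{align*}
zT^P&=v_{a+P}XY,& v_aXT^P&=\mu v_{a+P}X&&\text{if $\delta=0$,}\\
zT^P&=-v_{a+P}Y,& v_aXT^P&=v_{a+P}&&\text{if $\delta=1$.}
\end{align*}
As the diamond $L_{m_P}$ is genuine, $zT^P\ne0$. Recalling that $\mu=1$ when $\delta=1$, in both cases we have
\[
[y,wT^{a-1+P}]=-v_aXT^PY=(2\delta-\mu)zT^P.
\]
Now take $j=0$ and $n=a-1+P$ in~\eqref{eq:key}. We have $c_a=\dots=c_{a+P-1}=0$ by~\eqref{eq:tail}, so only the terms with $i=0$ and $i=a-1$ survive. Since $a$ is even, \eqref{eq:c} gives
\[
(2\delta-\mu)zT^P=(2-\mu)zT^P-2\binom{a-1+P}PzT^P.
\]
Thus $\binom{a-1+P}P\equiv1-\delta\pmod p$. But $a-1+P=(h+1)P-\delta$, so by~\eqref{eq:lucas} this binomial coefficient is congruent to $h+1-\delta$. Hence $p$ divides $h$, a contradiction. This proves Proposition~\ref{prop:uniform}, and with it Theorems~\ref{thm:main} and~\ref{thm:intro}.\qed

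\end{document}
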